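\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\Di}{\Delta_\infty}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Degenerate constraints and the infinity Laplacian]
{Degenerate gradient constraints and sources for the infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
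We describe all viscosity solutions of the Dirichlet problem for
\[
\min\{\Di u,|Du|-g\}=0,
\]
where $g\ge0$ is an arbitrary bounded function. The solution is unique for all continuous boundary data if and only if $(g_*)^*=g^*$, where the stars denote semicontinuous envelopes. In particular, it is unique for every continuous $g\ge0$. We also show that the corresponding statement for the infinity Poisson equation $\Di u=g$ is false in every dimension $n\ge3$, even for a smooth $g\ge 0$ with a single zero.
\end{abstract}

\maketitle

\section{Introduction}

The infinity Laplacian
\[
\Di u=D^2u\,Du\cdot Du
\]
goes back to Aronsson's work \cite{A} on optimal Lipschitz extensions. It also governs the limit of $p$-harmonic functions as $p\to\infty$ \cite{BBM} and the value of tug-of-war games \cite{PSSW}. The operator degenerates completely at critical points, and this is the main obstacle in its uniqueness theory.

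This paper concerns the gradient constraint problem
\begin{equation}\label{bvp}
\begin{cases}
\min\{\Di u,|Du|-g\}=0&\text{in }\Om,\\
u=f&\text{on }\partial\Om.
\end{cases}
\end{equation}
Here $\Om\subset\R^n$, $n\ge2$, is a bounded domain, $f\in C(\partial\Om)$, and $g\colon\Om\to[0,\infty)$ is any bounded function. We write $g_*$ and $g^*$ for the lower and upper semicontinuous envelopes of $g$ in $\Om$.

Jensen \cite{J} proved uniqueness for \eqref{bvp} when $g$ is a positive constant, and deduced it for $g\equiv0$. Standard methods also cover continuous, strictly positive $g$. Juutinen, Parviainen and Rossi \cite{JPR} raised the question for $g\ge0$. Their main theorem gives uniqueness when $g=\chi_D$ and $\ol{\inter D}=\ol D$, and they found examples of non-uniqueness for other sets $D$. Blanc, da Silva and Rossi \cite{BSR} later treated a related free boundary problem, with the constraint $\chi_{\{u>0\}}$. We know of no earlier result for a general continuous $g\ge0$.

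Our main result, Theorem \ref{thm:main}, settles the question for all bounded $g\ge 0$. It describes the whole solution set of \eqref{bvp}, and it shows that the solution is unique for every $f$ if and only if
\begin{equation}\label{cond}
(g_*)^*=g^*\quad\text{in }\Om.
\end{equation}
Every continuous or lower semicontinuous $g$ satisfies \eqref{cond}. For $g=\chi_D$ we recover the theorem of \cite{JPR}, and find that its hypothesis is also necessary.

The proof rests on the patching construction of Barron and Jensen \cite{BJ} and of Crandall, Gunnarsson and Wang \cite{CGW}; see also \cite{ACJS}. In \cite{JPR} it is applied to the infinity harmonic extension of $f$, at the single level $1$. We apply it to the subsolution itself, at a level read off from the set where comparison would fail.

The authors of \cite{JPR} compare their question with the uniqueness problem for the infinity Poisson equation
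\begin{equation}\label{poisson}
\Di u=g.
\end{equation}
For continuous $g$, uniqueness holds if $\inf g>0$ and may fail if $g$ changes sign. This is due to Peres, Schramm, Sheffield and Wilson \cite{PSSW} for the normalized operator $\Di^Nu=|Du|^{-2}\Di u$, and to Lu and Wang \cite{LW} for $\Di$. Armstrong and Smart \cite{AS} proved uniqueness for the normalized equation with generic $g$, and for a finite difference version with any continuous $g\ge0$. For the differential equation in Euclidean domains, the case $g\ge0$ is recorded as open in \cite{JPR} and \cite[Section 10]{L}.

Our second result, Theorem \ref{thm:poisson}, shows that the two problems have opposite answers. For $n\ge3$ we construct a smooth $g$ on a ball, positive except at the center, for which a Dirichlet problem for \eqref{poisson} has infinitely many solutions. The same holds for $\Di^N$. The construction uses rapid oscillations whose interaction has a nonzero mean, an idea that comes from the work of Nash \cite{N} and of De Lellis and Sz\'ekelyhidi \cite{DS}. It needs two directions orthogonal to the gradient, and we do not settle \eqref{poisson} for $n=2$.

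Finally, we apply the main theorem to the equation $\Delta_pu_p=\mu$ with Lipschitz boundary data. Convergence of the whole family $u_p$ as $p\to\infty$ was proved in \cite{JPR} for continuous $\mu\ge0$, after work on zero boundary data in \cite{BBM,IL}. Theorem \ref{thm:p} proves it for every finite nonnegative measure and identifies the limit.

\tableofcontents

\section{Preliminaries}

\subsection{Viscosity solutions and slopes}

\begin{definition}
A function $u\in C(\Om)$ is a \emph{subsolution} with constraint $g$ if
\[
\Di\varphi(x)\ge0\quad\text{and}\quad|D\varphi(x)|\ge g_*(x)
\]
whenever $\varphi\in C^2$ touches $u$ from above at $x\in\Om$. It is a \emph{supersolution} with constraint $g$ if
\[
\Di\phi(x)\le0\quad\text{or}\quad|D\phi(x)|\le g^*(x)
\]
whenever $\phi\in C^2$ touches $u$ from below at $x\in\Om$. A \emph{solution} of \eqref{bvp} is a function $u\in C(\ol\Om)$ that has both properties and equals $f$ on $\partial\Om$.
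\end{definition}

For $g=\chi_D$ this is the notion of solution used in \cite{JPR}. Viscosity subsolutions of $\Di u=0$ are called \emph{infinity subharmonic}. For $\ol B_r(x)\subset\Om$ put
\[
S_ru(x)=\frac1r\Big(\max_{\partial B_r(x)}u-u(x)\Big),\qquad
L(u,x)=\lim_{r\to0}\Lip(u,B_r(x)).
\]
The function $L(u,\cdot)$ is upper semicontinuous. We use the following facts from \cite{CEG}; see also \cite{C}.
\begin{itemize}
\item[(F1)] A function $u\in C(\Om)$ is infinity subharmonic if and only if $u(y)\le u(x)+S_ru(x)|y-x|$ whenever $y\in\ol B_r(x)\subset\Om$.
\item[(F2)] Such a function is locally Lipschitz, with local bounds depending only on its oscillation. Moreover, $S_ru(x)$ decreases to $L(u,x)$ as $r\downarrow0$.
\item[(F3)] If such a function attains its maximum over $\partial B_r(x)$ at $y$, then $L(u,y)\ge S_ru(x)\ge L(u,x)$.
\end{itemize}

For a bounded upper semicontinuous function $\gamma\ge0$, let
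\[
\cS(\gamma)=\{u\in C(\Om): u\text{ is infinity subharmonic and }L(u,\cdot)\ge\gamma\}.
\]
Membership is a local property, and by (F2) the class is closed under finite maxima. From now on we abbreviate $\hat g=(g_*)^*$, so that $g_*\le\hat g\le g^*$.

\begin{lemma}\label{lem:sub}
The subsolutions with constraint $g$ are exactly the members of $\cS(\hat g)$.
\end{lemma}

\begin{proof}
Let $u$ be infinity subharmonic. If a $C^2$ function touches $u$ at $x$ from either side, its gradient at $x$ has length at most $L(u,x)$. If $\varphi$ touches from above, then also $L(u,x)\le S_ru(x)\le S_r\varphi(x)\to|D\varphi(x)|$. Hence $|D\varphi(x)|=L(u,x)$ in that case, and every member of $\cS(\hat g)$ is a subsolution.

Conversely, a subsolution satisfies $L(u,\cdot)\ge g_*$ on the dense set of points where it can be touched from above. This extends to all of $\Om$, because $L(u,\cdot)-g_*$ is upper semicontinuous. Taking upper envelopes gives $L(u,\cdot)\ge\hat g$.
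\end{proof}

\subsection{Patching and Jensen's equation}

We need two results of Jensen \cite{J}. First, each $f\in C(\partial\Om)$ has an infinity harmonic extension $h\in C(\ol\Om)$, and $w\le h$ for every infinity subharmonic $w\in C(\ol\Om)$ with $w\le f$ on $\partial\Om$. Second, let $U$ be bounded and open, and let $u,v\in C(\ol U)$ be a subsolution and a supersolution in $U$ with the same \emph{constant} constraint $c>0$. Then
\begin{equation}\label{jensen}
\max_{\ol U}(u-v)=\max_{\partial U}(u-v).
\end{equation}

The next lemma is the patching lemma of \cite{CGW}. We include a proof because we need the exact formula for the slope.

\begin{lemma}\label{lem:patch}
Let $u\in C(\ol\Om)$ be infinity subharmonic, let $c>0$, and let $V=\{x\in\Om:L(u,x)<c\}$. There is an infinity subharmonic $u^c\in C(\ol\Om)$ such that
\[
u-2c\diam\Om\le u^c\le u,\qquad u^c=u\ \text{ on }\ol\Om\setminus V,
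\]
and $L(u^c,\cdot)=\max\{L(u,\cdot),c\}$ in $\Om$.
\end{lemma}

\begin{proof}
The set $V$ is open. Put $u^c=u$ outside $V$. For $x\in V$ let $u^c(x)$ be the supremum of $u(y)-c\ell$ over all polygonal paths that start at $x$ and stay in $V$ until they end at a point $y\in\partial V$, where $\ell$ is the length of the path. Since $u$ is $c$-Lipschitz along these paths,
\[
u(x)-2c\dist(x,\partial V)\le u^c(x)\le u(x).
\]
Also $u^c$ is $c$-Lipschitz on every segment in $V$. Thus $u^c\in C(\ol\Om)$.

We claim that for $x\in\Om$ and all small $r$,
\begin{equation}\label{slopes}
L(u^c,x)\le\max\{L(u,x),c\}\le S_ru^c(x).
\end{equation}
Cutting a segment at its first and last points outside $V$ shows that $\Lip(u^c,B)\le\max\{\Lip(u,B),c\}$ for every ball $B\subset\Om$. This gives the first inequality. If $\ol B_r(x)\subset V$, every admissible path from $x$ crosses $\partial B_r(x)$, and so $S_ru^c(x)\ge c$. If $x\notin V$, the point $y$ in (F3) is not in $V$ either, and so $S_ru^c(x)\ge S_ru(x)\ge L(u,x)$. This proves \eqref{slopes}, and letting $r\to0$ gives the formula for $L(u^c,\cdot)$.

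It remains to check (F1). Let $\ol B_R(z)\subset\Om$ and $a=S_Ru^c(z)$. By \eqref{slopes}, $u^c$ has no local maximum, so $a>0$. Suppose that the maximum of $u^c-a|\cdot-z|$ over $\ol B_R(z)$ exceeds $u^c(z)$. All maximum points then lie in $B_R(z)\setminus\{z\}$. Among them choose $x$ with $u^c(x)$ largest. Moving from $x$ towards $z$ shows that $L(u^c,x)\ge a$. By \eqref{slopes}, for small $r$ there is $y\in\partial B_r(x)$ with $u^c(y)\ge u^c(x)+ar$. Then $y$ is also a maximum point and $u^c(y)>u^c(x)$, a contradiction.
\end{proof}

\section{Existence, uniqueness and comparison results}

Given $f\in C(\partial\Om)$ and a bounded upper semicontinuous $\gamma\ge0$, define
\begin{equation}\label{perron}
u_\gamma=\sup\{w\in\cS(\gamma)\cap C(\ol\Om): w\le f\text{ on }\partial\Om\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $g\colon\Om\to[0,\infty)$ be bounded.
\begin{enumerate}
\item The solutions of \eqref{bvp} are exactly the functions $u_\gamma$, where $\gamma$ is upper semicontinuous and $\hat g\le\gamma\le g^*$. The smallest is $u_{g^*}$ and the largest is $u_{\hat g}$.
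\item For a given $f$, the solution is unique if and only if $L(u_{\hat g},\cdot)\ge g^*$ in $\Om$.
\item If $\hat g=g^*$, the solution is unique for every $f\in C(\partial\Om)$. Otherwise there is an $f$ for which \eqref{bvp} has infinitely many solutions.
\end{enumerate}
\end{theorem}

The main step is a comparison principle that needs no assumption on the discontinuities or the zeros of the constraint.

\begin{theorem}\label{thm:comp}
Let $\gamma\ge0$ be bounded and upper semicontinuous, and let $u,v\in C(\ol\Om)$. Suppose that $u\in\cS(\gamma)$ and that $v$ is a supersolution with constraint $\gamma$. If $u\le v$ on $\partial\Om$, then $u\le v$ in $\Om$.
\end{theorem}

\begin{proof}
Suppose that $u>v$ somewhere. Replacing $u$ by $u^\varepsilon$ from Lemma \ref{lem:patch}, with $\varepsilon$ small, we may assume that $L(u,\cdot)\ge\max\{\gamma,\varepsilon\}$. Choose $\lambda>1$ so close to $1$ that
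\[
m:=\max_{\ol\Om}(\lambda u-v)>\max_{\partial\Om}(\lambda u-v).
\]
The set $E=\{\lambda u-v=m\}$ is a compact subset of $\Om$. Let $x_0$ maximize $L(u,\cdot)$ on $E$, and put $c=L(u,x_0)>0$.

On $E$ we have $\gamma\le c<\lambda c$. By upper semicontinuity, $\gamma<\lambda c$ in an open set $U$ with $E\subset U\subset\subset\Om$. Hence $v$ is a supersolution in $U$ with the constant constraint $\lambda c$.

Now patch $u$ at the level $c$. By Lemmas \ref{lem:sub} and \ref{lem:patch}, $\lambda u^c$ is a subsolution with constraint $\lambda c$. Moreover, $u^c\le u$ and $u^c(x_0)=u(x_0)$. Thus \eqref{jensen} gives
\[
m=(\lambda u^c-v)(x_0)\le\max_{\partial U}(\lambda u^c-v)\le\max_{\partial U}(\lambda u-v)<m,
\]
which is impossible.
\end{proof}

\subsection{The set of solutions}

\begin{lemma}\label{lem:exist}
The function $u_\gamma$ is the only member of $\cS(\gamma)\cap C(\ol\Om)$ that equals $f$ on $\partial\Om$ and is a supersolution with constraint $\gamma$.
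\end{lemma}

\begin{proof}
Uniqueness follows from Theorem \ref{thm:comp}. Let $h$ be the infinity harmonic extension of $f$ and let $M>\sup\gamma$. The patched function $h^M$ is admissible in \eqref{perron}, so we may restrict the supremum to functions with $h^M\le w\le h$. These are locally equi-Lipschitz by (F2). Hence $u_\gamma$ is continuous on $\ol\Om$, infinity subharmonic, and equal to $f$ on $\partial\Om$. The inequality $\max_{\partial B_r(x)}w\ge w(x)+r\gamma(x)$ passes to the supremum, and so $u_\gamma\in\cS(\gamma)$.

Suppose that $\phi$ touches $u_\gamma$ strictly from below at $x_0$, with $\Di\phi(x_0)>0$ and $|D\phi(x_0)|>\gamma(x_0)$. Both inequalities persist in a small ball $B$ around $x_0$, since $\gamma$ is upper semicontinuous. For small $\varepsilon>0$, replacing $u_\gamma$ by $\max\{u_\gamma,\phi+\varepsilon\}$ in $B$ gives an admissible function that exceeds $u_\gamma$ at $x_0$. This contradiction shows that $u_\gamma$ is a supersolution.
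\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
If $\hat g\le\gamma\le g^*$, then $u_\gamma$ solves \eqref{bvp} by Lemmas \ref{lem:sub} and \ref{lem:exist}. Conversely, let $u$ be a solution and set
\[
\gamma=\min\{L(u,\cdot),g^*\}.
\]
This function is upper semicontinuous, $u\in\cS(\gamma)$, and $\hat g\le\gamma\le g^*$ by Lemma \ref{lem:sub}. If $\phi$ touches $u$ from below at $x$ and $\Di\phi(x)>0$, then $|D\phi(x)|$ is at most $g^*(x)$ and at most $L(u,x)$. So $u$ is a supersolution with constraint $\gamma$, and $u=u_\gamma$ by Lemma \ref{lem:exist}.

By \eqref{perron}, $u_\gamma$ is nonincreasing in $\gamma$, which completes (1). The extreme solutions coincide exactly when $u_{\hat g}\in\cS(g^*)$, which is (2).
\end{proof}

\subsection{Non-uniqueness}

To prove that \eqref{cond} is necessary, we use boundary data whose infinity harmonic extension has an isolated critical point at a prescribed place. Write $x=(x',x_n)$ and, for $A>0$, consider the following version of Aronsson's example:
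\[
h(x)=A\big(|x'|^{4/3}-|x_n|^{4/3}\big).
\]
It is $C^1$, with $Dh(0)=0$ and $|Dh(x)|\ge A|x|^{1/3}$. It is also infinity harmonic. Indeed, it is a classical solution where $x'\ne0$ and $x_n\ne0$. Where $x'=0$, no test function touches from above, and those touching from below satisfy $\Di\phi=\phi_n^2\phi_{nn}\le0$ by concavity in $x_n$. The case $x_n=0$ is symmetric.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3)]
The first assertion follows from part (1). For the second, translate so that $\hat g(0)<g^*(0)$. Choose $c_0<g^*(0)$ and $B_\rho(0)\subset\subset\Om$ with $\hat g<c_0$ in $B_\rho(0)$. Take $h$ as above with $A\rho^{1/3}>\sup g$, and let $f=h|_{\partial\Om}$.

For $c\in[c_0,g^*(0)]$, let $\gamma$ equal $c$ at the origin and $\hat g$ elsewhere. By part (1), $u=u_\gamma$ solves \eqref{bvp}. We show that $L(u,0)=c$, so that different values of $c$ give different solutions.

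The set $V=\{|Dh|<c\}$ satisfies $0\in V\subset B_\rho(0)$. Lemma \ref{lem:patch} gives $h^c\in\cS(\gamma)$, and therefore $h^c\le u\le h$. We know that $c':=L(u,0)\ge c$. Suppose that $c'>c$, and consider the compact set
\[
F=\{x\in\ol V:L(u,x)\ge c'\},
\]
which contains $0$. The function $h^c$ is locally $c$-Lipschitz in $V$. Hence (F3) provides, for each $x\in F\cap V$, a point of $F$ at which $u-h^c$ is strictly larger than at $x$. It follows that the maximum of $u-h^c$ over $F$ is positive and is attained on $\partial V$. But there $h^c=h\ge u$, a contradiction.
\end{proof}

\begin{corollary}
Problem \eqref{bvp} is uniquely solvable for every $f$ if $g\ge0$ is bounded and lower semicontinuous, in particular if it is bounded and continuous. For $g=\chi_D$, it is uniquely solvable for every $f$ if and only if $\ol{\inter D}\cap\Om=\ol D\cap\Om$.
\end{corollary}

\begin{proof}
In the first case $g_*=g$. In the second, $\hat g=\chi_{\ol{\inter D}}$ and $g^*=\chi_{\ol D}$ in $\Om$.
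\end{proof}

\section{The infinity Poisson equation}

We now move the function $g$ from the constraint to the right-hand side. For the normalized operator we use the usual convention \cite{AS}. At a critical point of a test function $\varphi$, the value $\Di^N\varphi$ is the largest eigenvalue of $D^2\varphi$ in the subsolution test, and the smallest in the supersolution test.

\begin{theorem}\label{thm:poisson}
Let $n\ge3$. There are a ball $B=B_R(0)\subset\R^n$ and functions $f\in C^\infty(\partial B)$ and $g\in C^\infty(\ol B)$, with $g(0)=0$ and $g>0$ elsewhere, such that
\[
\Di w=g\quad\text{in }B,\qquad w=f\quad\text{on }\partial B
\]
has infinitely many viscosity solutions in $C(\ol B)$. The same statement holds with $\Di^N$ in place of $\Di$.
\end{theorem}

Throughout this section,
\[
r=|x|,\qquad\omega=x/r,\qquad\sigma=\sigma(r)=e^{-1/r}.
\]
A smooth function $w$ on a punctured ball is called \emph{tame} if for each $l\ge0$ there is $C_l$ such that $|D^lw|\le r^{-C_l}\sigma$ for small $r$. A tame function extends smoothly to the origin, where all its derivatives vanish. The theorem follows from a failure of comparison between smooth functions.

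\begin{proposition}\label{prop:pair}
Let $n\ge3$. There are $R>0$ and tame functions $u,v$ such that, for $0<r\le R$,
\[
v>u,\qquad|Dv|\ge|Du|\ge\sigma,\qquad\Di u>\max\{\Di v,0\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Let $f=u|_{\partial B}$, and let $g=\Di u$ or $g=|Du|^{-2}\Di u$ according to the equation. In both cases $g$ is tame and positive away from the origin. The function $u$ is a solution and $v$ is a supersolution. For $\Di^N$ this uses $|Dv|\ge|Du|$ and, at the origin, the vanishing of $D^2u$ and $D^2v$.

Fix $0<t\le\min_{\partial B}(v-u)$. Then $\ol w=\min\{u,v-t\}$ is a Lipschitz supersolution with boundary values $f$. For $y\in\partial B$ put
\[
b_y(x)=f(y)-A|x-y|+\frac A{8R}|x-y|^2.
\]
In $B$ we have $|Db_y|\ge A/2$, $\Di^Nb_y=A/(4R)$, and $b_y\le f(y)-\frac34A|x-y|$. So for large $A$ each $b_y$ is a subsolution below $\ol w$. Thus
\[
\underline w=\max\Big\{u-t,\ \sup_{y\in\partial B}b_y\Big\}
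\]
is a Lipschitz subsolution with boundary values $f$, and $\underline w\le\ol w$.

By Perron's method \cite[Section 4]{CIL}, the supremum $w_t$ of the subsolutions between $\underline w$ and $\ol w$ is a solution. No comparison principle is needed for its continuity, since subsolutions are infinity subharmonic and (F2) applies. As $u(0)=v(0)=0$, we have $w_t(0)=-t$. Hence the solutions $w_t$ are distinct.
\end{proof}

We prove Proposition \ref{prop:pair} in two steps. The first produces a pair that satisfies the last inequality up to a factor $K^3$ close to $1$, and satisfies it exactly where the two gradients are nearly parallel. The second removes the factor by adding waves.

\subsection{An approximate pair}

\begin{lemma}\label{lem:macro}
Let $1<K<2$. There are tame functions $u_0,v_0$ with the following properties for small $r$, where $G=\Di u_0$ and $d$ is the length of the component of $Dv_0$ orthogonal to $Du_0$.
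\begin{enumerate}
\item As $r\to0$, the ratios $u_0/\sigma$ and $|Du_0|/\sigma'$ tend to $1$, and the ratios $v_0/\sigma$ and $|Dv_0|/\sigma'$ tend to $K$.
\item $G\ge\sigma^3$ and $\Di v_0\le K^3G$.
\item $d\ge r^{22}\sigma$ at every point where $\Di v_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=r^{-9}/9$, so that $\tau'=-r^{-10}$, and let $e=(\cos\tau,\sin\tau,0,\dots,0)$. Define $s\ge0$ by $s^2=1-(e\cdot\omega)^2$, and put
\[
q=2(e\cdot\omega)^2-\omega_1^2-\omega_2^2
=(\omega_1^2-\omega_2^2)\cos2\tau+2\omega_1\omega_2\sin2\tau.
\]
Then $q_{\tau\tau}=-4q$ and $0\le1-q\le2s^2$. With $b=1-2r-r^3$, set
\[
u_0=\sigma\Big(1+\frac b4r^{16}q\Big),\qquad v_0=\Psi(u_0)+\zeta,
\]
where
\[
\Psi(t)=Kt+\frac t{\log t},\qquad\zeta=\sigma r^{20}\,e\cdot\omega.
\]
These functions are tame.

Write $D_T$ for the part of the gradient tangent to the sphere. Since $\sigma'=r^{-2}\sigma$ and $\sigma''=r^{-4}(1-2r)\sigma$, differentiation gives
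\begin{gather*}
\partial_ru_0=\sigma r^{-2}\big(1+O(r^8)\big),\qquad D_Tu_0=O(\sigma r^{15}),\qquad D^2u_0=O(\sigma r^{-4}),\\
\partial_r^2u_0=\sigma r^{-4}\big(1-2r-bq+O(r^8)\big),\\
D\zeta=O(\sigma r^{10}),\qquad|D_T\zeta|=\sigma r^{19}s,\qquad D^2\zeta=O(\sigma).
\end{gather*}
Consequently
\begin{equation}\label{G}
G=\sigma^3r^{-8}\big(r^3+b(1-q)+O(r^8)\big)\ge\tfrac12\sigma^3r^{-5}.
\end{equation}

As $r\to0$, we have $\Psi'(u_0)\to K$ with $\Psi'(u_0)<K$, and $\Psi''(u_0)=-(1+o(1))r^2/\sigma$. This gives (1), and also
\begin{equation}\label{v0}
\begin{split}
\Di v_0&=\Psi'(u_0)^3G+\Psi'(u_0)^2\Psi''(u_0)|Du_0|^4+O(\sigma^3r^{-4})\\
&\le K^3G-\tfrac12\sigma^3r^{-6}.
\end{split}
\end{equation}
Thus (2) holds.

If $s\le r^2$, then $G\le2\sigma^3r^{-5}$ by \eqref{G}, and so $\Di v_0<0$ by \eqref{v0}. If $s>r^2$, then
\[
d\,|Du_0|=|Du_0\wedge D\zeta|\ge|\partial_ru_0\,D_T\zeta-\partial_r\zeta\,D_Tu_0|
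\ge\tfrac12\sigma^2r^{19}.
\]
This proves (3).
\end{proof}

\subsection{Adding waves}

The perturbation of $u_0$ will oscillate in two directions orthogonal to $Du_0$. It adds to $\Di u_0$ an oscillating term with \emph{positive} mean. Because $Dv_0$ is not parallel to $Du_0$, a much smaller perturbation of $v_0$ can reproduce the oscillating part of this term without its mean.

\begin{proof}[Proof of Proposition \ref{prop:pair}]
We use parameters $\theta\in(0,1)$, $K$, $N$ and $R$, chosen in this order. The number $\theta$ is fixed in Step 2 and depends only on $n$. We take $K^3=1+\theta^3/2$ and let $u_0,v_0$ be given by Lemma \ref{lem:macro}. Then $N$ is large and $R$ is small. Put $\delta=\delta(x)=|x|^N$.

When estimating at a point $x$, we divide $u_0$, $v_0$ and their perturbations by the constant $\sigma(|x|)$. This is harmless because $\Di$ is homogeneous. In these units $G\ge1$. The notation $O(\delta^a)$ means a bound $r^{-C}\delta^a$, valid for $r\le R$, with $C$ \emph{independent of $N$}. Only finitely many such constants occur, and we take $N$ larger than all of them. In particular, $O(\delta)$ tends to zero as $r\to0$.

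\smallskip
\emph{Step 1: the waves.}
Let $E=\{x:0<|x|\le R,\ \Di v_0(x)>0\}$. By Vitali's covering lemma there are points $x_j\in E$ such that, with $\delta_j=\delta(x_j)$, the balls $B_{\delta_j^3}(x_j)$ cover $E$ and the balls $B_{\delta_j^3/5}(x_j)$ are disjoint. Let $B_j=B_{2\delta_j^3}(x_j)$. Tameness and the lower bounds in Lemma \ref{lem:macro} imply that
\begin{equation}\label{slow}
\frac{\delta(x)}{\delta_j},\quad\frac{G(x)}{G(x_j)},\quad\frac{d(x)}{d(x_j)}\ =1+o(1)\qquad\text{for }x\in B_j,
\end{equation}
uniformly as $x_j\to0$.

In particular, intersecting balls have comparable radii. By comparing volumes, each $B_j$ meets fewer than $J=J(n)$ of the others. We can therefore assign colors $\nu(j)\in\{1,\dots,J\}$ so that distinct intersecting balls have different colors. Choose $\chi_j\in C_c^\infty(B_j)$ with $0\le\chi_j\le1$, $\chi_j=1$ on $B_{\delta_j^3}(x_j)$, and $|D^l\chi_j|\le C_l\delta_j^{-3l}$.

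Let $\alpha_j$ be the unit vector along the component of $Dv_0(x_j)$ orthogonal to $Du_0(x_j)$. Since $n\ge3$, there is a unit vector $\beta_j$ orthogonal to both gradients at $x_j$. Define
\[
\xi_{j,1}=20^{\nu(j)}(\alpha_j+\beta_j),\quad
\xi_{j,2}=20^{\nu(j)}(3\alpha_j-\beta_j),\quad
\xi_{j,3}=-4\cdot20^{\nu(j)}\alpha_j.
\]
These three vectors have sum zero. For an index $a=(j,i)$ write
\[
\delta_a=\delta_j,\qquad A_a=\theta\,G(x_j)^{1/3}\chi_j,\qquad\Phi_a(x)=\delta_j^{-6}\xi_a\cdot x,
\]
and set
\[
u=u_0+W,\qquad W=\sum_a\delta_a^8A_a\cos\Phi_a.
\]
At each point at most $3J$ indices are active, in the sense that $x\in B_j$. The sums below run over these indices.

\smallskip
\emph{Step 2: the infinity Laplacian of $u$.}
We have
\begin{align*}
DW&=-\sum_a\delta_a^2A_a\sin\Phi_a\,\xi_a+O(\delta^5),\\
D^2W&=-\sum_a\delta_a^{-4}A_a\cos\Phi_a\,\xi_a\otimes\xi_a\\
&\quad-\sum_a\delta_a^2\sin\Phi_a\,(\xi_a\otimes DA_a+DA_a\otimes\xi_a)+O(\delta^2).
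\end{align*}
Since $\xi_a\perp Du_0(x_j)$, we have $\xi_a\cdot Du_0=O(\delta^3)$ on $B_j$. Hence
\[
\xi_a\cdot Du=-\sum_b\delta_b^2A_b(\xi_a\cdot\xi_b)\sin\Phi_b+O(\delta^3)=O(\delta^2).
\]
As $\delta_a^2DA_a=O(\delta^{-1})$, the second sum in $D^2W$ contributes $O(\delta)$ to $D^2W\,Du\cdot Du$. Also $D^2u_0\,Du\cdot Du=G+O(\delta^2)$. It follows that
\begin{equation}\label{Du}
\Di u=G+P+O(\delta),
\end{equation}
where
\[
P=-\sum_{a,b,c}\frac{\delta_b^2\delta_c^2}{\delta_a^4}A_aA_bA_c\,(\xi_a\cdot\xi_b)(\xi_a\cdot\xi_c)
\cos\Phi_a\sin\Phi_b\sin\Phi_c.
\]
By \eqref{slow}, $|P|\le C(n)\theta^3G$. We fix $\theta$ so that $C(n)\theta^3\le1/2$. Then
\begin{equation}\label{pos}
\Di u\ge\tfrac12G+O(\delta)>0.
\end{equation}

\smallskip
\emph{Step 3: the resonant terms.}
Expand $P$ by the identity
\begin{multline*}
4\cos\Phi_a\sin\Phi_b\sin\Phi_c=\cos(\Phi_a+\Phi_b-\Phi_c)+\cos(\Phi_a-\Phi_b+\Phi_c)\\
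-\cos(\Phi_a+\Phi_b+\Phi_c)-\cos(\Phi_a-\Phi_b-\Phi_c).
\end{multline*}
Let $(m_{j,1},m_{j,2},m_{j,3})=20^{\nu(j)}(1,3,-4)$. Then $\xi_a\cdot Dv_0(x_j)=m_ad(x_j)$. By \eqref{slow} and the lower bound for $d$,
\begin{equation}\label{freq}
D\Phi_a\cdot Dv_0=\delta^{-6}d\,\big(m_a+o(1)\big)\quad\text{on }B_j.
\end{equation}
Call the term with phase $\Phi_a\pm\Phi_b\pm\Phi_c$ \emph{resonant} if the corresponding integer $m_a\pm m_b\pm m_c$ vanishes.

In this integer, the coefficient of each power of $20$ has absolute value at most $12$. So in a resonant term each coefficient vanishes separately, and no color occurs exactly once. The three indices thus have the same color, and hence belong to the same ball $B_j$. Checking the numbers $1,3,-4$, we see that $(a,b,c)$ is a permutation of the three indices of $B_j$ and that both signs are $+$. The phase is then identically zero.

Apart from the factor $20^{2\nu(j)}$, the scalar products of distinct vectors $\xi_{j,i}$ are $2$, $-4$ and $-12$. The sum of $(\xi_a\cdot\xi_b)(\xi_a\cdot\xi_c)$ over the six permutations is therefore
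\[
2(-8-24+48)\,20^{4\nu(j)}=32\cdot20^{4\nu(j)}.
\]
So the resonant terms of $P$ add up to
\[
P_0=8\theta^3\sum_j20^{4\nu(j)}G(x_j)\chi_j^3.
\]
In particular,
\begin{equation}\label{mean}
P_0\ge0\ \text{ everywhere},\qquad P_0\ge\theta^3G\ \text{ on }E.
\end{equation}

\smallskip
\emph{Step 4: the correction of $v_0$.}
Write the remaining terms as
\[
P-P_0=\sum_kH_k\cos\Theta_k.
\]
Each $H_k$ is a constant multiple of a product of three cutoff functions, and each $\Theta_k$ is linear with $D\Theta_k=O(\delta^{-6})$. The number of terms at any point is bounded in terms of $n$. By \eqref{freq},
\[
|D\Theta_k\cdot Dv_0|\ge\tfrac12\delta^{-6}d
\]
on the intersection of the three balls involved. We may thus define
\[
v=v_0+Z,\qquad Z=-\sum_k\frac{H_k}{(D\Theta_k\cdot Dv_0)^2}\cos\Theta_k.
\]
By Lemma \ref{lem:macro}(3) and \eqref{slow}, the coefficient of $\cos\Theta_k$ is $O(\delta^{12})$, and its first and second derivatives are $O(\delta^9)$ and $O(\delta^6)$. Therefore $DZ=O(\delta^6)$ and
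\[
D^2Z=\sum_kH_k\cos\Theta_k\,\frac{D\Theta_k\otimes D\Theta_k}{(D\Theta_k\cdot Dv_0)^2}+O(\delta^3)=O(1).
\]
This gives
\[
\Di v=\Di v_0+P-P_0+O(\delta^3).
\]
Subtracting from \eqref{Du}, we obtain
\[
\Di u-\Di v=G-\Di v_0+P_0+O(\delta).
\]
Outside $E$ the right side is at least $G+O(\delta)$. On $E$, by \eqref{mean} and Lemma \ref{lem:macro}(2), it is at least
\[
(1-K^3+\theta^3)G+O(\delta)=\tfrac12\theta^3G+O(\delta).
\]
Together with \eqref{pos}, this shows that $\Di u>\max\{\Di v,0\}$ for $0<r\le R$ if $R$ is small.

Each differentiation of $W$ or $Z$ costs at most a fixed power of $1/r$, so $u$ and $v$ are tame. Finally, $W$, $Z$ and their gradients are $O(\delta^2)$. Hence the limits in Lemma \ref{lem:macro}(1) hold for $u$ and $v$ as well. Since $K>1$, the other inequalities in the proposition follow.
\end{proof}

\begin{remark}
The gain in Step 3 comes from the identity
\[
\sum_{\rm cyclic}(\xi_1\cdot\xi_2)(\xi_1\cdot\xi_3)=|\xi_1\wedge\xi_2|^2
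\qquad\text{for }\xi_1+\xi_2+\xi_3=0.
\]
In the plane, all vectors orthogonal to $Du_0$ are parallel and the gain is zero. We do not know whether \eqref{poisson} has unique solutions for $n=2$ and continuous $g\ge0$.
\end{remark}

\section{An application: limits of $p$-Laplace problems}

We return to a bounded domain $\Om\subset\R^n$, $n\ge 2$. Let $f$ be Lipschitz, extended to a Lipschitz function on $\R^n$, and let $\mu$ be a finite nonnegative Borel measure on $\Om$. For $p>n+1$, let $u_p$ minimize
\[
\frac1p\int_\Om|Du|^p\,dx+\int_\Om u\,d\mu
\]
over $f+W_0^{1,p}(\Om)$. Then $\Delta_pu_p=\mu$, that is,
\begin{equation}\label{weak}
\int_\Om|Du_p|^{p-2}Du_p\cdot D\eta\,dx=-\int_\Om\eta\,d\mu\qquad\text{for all }\eta\in W_0^{1,p}(\Om).
\end{equation}

\begin{theorem}\label{thm:p}
As $p\to\infty$, the functions $u_p$ converge uniformly on $\ol\Om$ to $u_\gamma$, where $\gamma=\chi_{\supp\mu}$. Thus the limit is the smallest solution of \eqref{bvp} with $g=\chi_{\supp\mu}$, and it depends on $\mu$ only through its support.
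\end{theorem}

\begin{proof}
Put $X=\|Du_p\|_{L^p(\Om)}$. Comparing with $f$ and using Morrey's inequality in $W_0^{1,n+1}(\Om)$, we get $X^p\le C^p+Cp(X+1)$ with $C$ independent of $p$. Hence $u_p-f$ is bounded in $W_0^{1,n+1}(\Om)$, and the family is precompact in $C(\ol\Om)$. Let $u$ be a subsequential limit. By Lemma \ref{lem:exist}, it suffices to show that $u\in\cS(\gamma)$ and that $u$ is a supersolution with constraint $\gamma$.

Below, $B$ is a small ball centered at $x_0$, the number $\varepsilon>0$ is small, and $p$ is large. The functions $\eta_p$ have compact support in $B$ and are extended by zero. Recall that, where $D\phi\ne0$,
\[
\Delta_p\phi=|D\phi|^{p-4}\big(|D\phi|^2\Delta\phi+(p-2)\Di\phi\big).
\]

Suppose that $\varphi$ touches $u$ strictly from above at $x_0$ and $\Di\varphi(x_0)<0$. Then $\Delta_p\varphi<0$ in $B$. Take $\eta_p=(u_p-\varphi+\varepsilon)^+$ in \eqref{weak}. The monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ gives
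\[
\int_B\eta_p\Delta_p\varphi\,dx\ge\int_B\eta_p\,d\mu\ge0,
\]
a contradiction. So $u$ is infinity subharmonic.

Next suppose that $\phi$ touches $u$ strictly from below at $x_0$, with $\Di\phi(x_0)>0$ and $|D\phi(x_0)|>\gamma(x_0)$. For $\eta_p=(\phi+\varepsilon-u_p)^+$ we find in the same way that
\[
0<\int_B\eta_p\Delta_p\phi\,dx\le\int_B\eta_p\,d\mu.
\]
If $x_0\notin\supp\mu$, the right side is zero. If $x_0\in\supp\mu$, then $|D\phi|>1$ in $B$, so $\Delta_p\phi\to\infty$ uniformly there, while $\eta_p$ converges uniformly to a nonzero function. Both cases are impossible. Hence $u$ is a supersolution.

Finally, suppose that $x_0\in\supp\mu$ and $L(u,x_0)<1$. For small $\rho$ and $\varepsilon$, the function $w=u+\varepsilon(|x-x_0|-\rho/2)$ is $1$-Lipschitz in $B=B_\rho(x_0)$. Take $\eta_p=(u_p-w)^+$ in \eqref{weak}. By convexity,
\[
\int_B\eta_p\,d\mu\le\frac1p\int_{\{\eta_p>0\}}\big(|Dw|^p-|Du_p|^p\big)\,dx\le\frac{|B|}p.
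\]
The left side tends to $\varepsilon\int(\rho/2-|x-x_0|)^+\,d\mu>0$, a contradiction. Therefore $L(u,\cdot)\ge\gamma$, and $u=u_\gamma$.
\end{proof}

\end{document}
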